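# A short proof of Gath's limit theorem for lattice points in Cygan–Korányi balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gath proved that for $q\ge3$ the normalized lattice point error for Cygan–Korányi balls in the Heisenberg group $\mathbb H_q$ has a limiting distribution. Its density is entire, and all its derivatives decay at least as fast as $\exp(-|\alpha|^{4-\beta/\log\log|\alpha|})$. We give a short proof from classical facts, using one Poisson summation in the plane and a sum of independent random variables. The proof treats all $q\ge3$ at once and improves the decay bound to $\exp(-c\alpha^4/\log|\alpha|)$.

## 1. Introduction

Fix an integer $q\ge3$. Let $\mathcal B=\{(v,w)\in\mathbb R^{2q}\times\mathbb R:|v|^4+w^2\le1\}$ be the unit Cygan–Korányi ball, and put
$$
\mathcal E_q(x)=\#\{(v,w)\in\mathbb Z^{2q}\times\mathbb Z:\ |v|^4+w^2\le x^4\}-\operatorname{vol}(\mathcal B)\,x^{2q+2}.
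$$

**Theorem.** *There is a probability density $\mathcal P_q$ on $\mathbb R$ with the following properties.*

**(a)** *If $G$ is a Borel function that is continuous almost everywhere and satisfies $G(\alpha)=O(1+\alpha^2)$, then*
$$
\lim_{X\to\infty}\frac1X\int_X^{2X}G\Big(\frac{\mathcal E_q(x)}{x^{2q-1}}\Big)\,dx=\int_{\mathbb R}G(\alpha)\mathcal P_q(\alpha)\,d\alpha .
$$

**(b)** *$\mathcal P_q$ extends to an entire function. In particular, its support is all of $\mathbb R$.*

**(c)** *For each $j\ge0$ there are $C,c>0$, depending only on $q$ and $j$, such that*
$$
|\mathcal P_q^{(j)}(\alpha)|\le C\exp\Big(-\frac{c\,\alpha^4}{\log|\alpha|}\Big)\qquad(\alpha\in\mathbb R,\ |\alpha|\ge2).
$$

### Previous results

Garg, Nevo and Taylor [GNT] introduced this counting problem and proved $\mathcal E_q(x)\ll x^{2q}$. Gath [G1] proved $\mathcal E_q(x)\ll x^{2q-2/3}$ and evaluated the mean square. Mao and Yang [MY] recently improved the pointwise bound for $q\ge4$.

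The limit theorem is due to Gath [G2, Theorem 1]. He proved (a) for bounded piecewise continuous $G$, part (b), and the bound
$$
|\mathcal P_q^{(j)}(\alpha)|\le\exp\big(-|\alpha|^{4-\beta/\log\log|\alpha|}\big)\qquad(|\alpha|>\alpha_{q,j})\tag{1}
$$
with an absolute constant $\beta>0$. He also treated $G(\alpha)=\alpha$ and $G(\alpha)=|\alpha|^\lambda$ for $0<\lambda\le2$ [G2, Theorem 3]. The combined statement, for test functions of quadratic growth, appears in [G3, §1.1].

To my knowledge, Gath's is the only previous proof. It rests on a Voronoï-type expansion from [G1], obtained by splitting the count and applying contour integration, Vaaler's lemma and a sharp form of van der Corput's $B$-process. The expansion depends on the parity of $q$ and has extra terms when $q=3$. The proof then uses several mean square estimates from [G1], inductive mean value theorems for non-periodic functions, and estimates for the characteristic function in the complex plane.

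### What is new

The main contribution is a simpler proof, which uses no result of [G1], [G2], [G3] or [MY].

1. The singular series turns the count into a superposition of twisted circle problems with a single continuously differentiable weight. Poisson summation and one elementary Fourier transform then give almost periodicity (§3). This replaces the Voronoï-type expansion and all the estimates attached to it.
2. Random characters of $\mathbb Q$ give the limit law directly as a sum of independent variables (§4). This replaces the mean value theorems.
3. All the derivative bounds follow from one tail estimate and Taylor's formula (§5). The characteristic function is needed only on the real line.

The bound (c) is also new. It implies (1) for every $\beta>0$, because $|\alpha|^{\beta/\log\log|\alpha|}/\log|\alpha|\to\infty$.

The individual techniques are classical. The mean square argument goes back to Cramér [C], and Bleher [Bl] combined it with smoothing and Poisson summation for convex ovals. Mao and Yang [MY] use the singular series, in the form of Landau's formula, for their pointwise bound. Grouping frequencies by their squarefree part is the method of Heath-Brown [HB]; see also [BCDL]. Splitting a random series into a bounded head and a subgaussian tail is standard; see [MO], and [L, §2] for the circle problem.

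## 2. Notation and classical facts

We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int_{\mathbb R^2}f(z)e(-\xi\cdot z)\,dz$. Implied constants may depend on $q$. Let $r_s(n)$ count the representations of $n$ as a sum of $s$ squares, and put $r=r_2$.

**(A) Sums of $2q$ squares.** For a reduced fraction $a/d$, put
$$
g(a/d)=\Big(\frac1d\sum_{b=1}^d e(ab^2/d)\Big)^{2q}.
$$
The function $g$ has period $1$, with $g(0)=1$ and $g(-t)=\overline{g(t)}$. The Gauss sum has modulus at most $\sqrt{2d}$, so
$$
|g(a/d)|\le(2/d)^q\ll d^{-3}.\tag{2}
$$
Let $\kappa=\pi^q/\Gamma(q)$. The classical formula for sums of squares (see [Ha] and [I, Ch. 11]) states that, for $m\ge1$,
$$
r_{2q}(m)=\kappa\,m^{q-1}\mathfrak S(m)+\gamma(m),\qquad
\mathfrak S(m)=\sum_{d\ge1}\ \sum_{\substack{a\bmod d\\(a,d)=1}}g(a/d)\,e(-am/d).\tag{3}
$$
Here the $\gamma(m)$ are the Fourier coefficients of a cusp form of weight $q$, which is zero for $q=3,4$. Hecke's bound $\sum_{m\le y}|\gamma(m)|^2\ll y^q$ [I, §5.1] and Cauchy–Schwarz give $\sum_{m\le y}|\gamma(m)|\ll y^{(q+1)/2}$. Since $(q+1)/2\le q-2$ for $q\ge5$, we have for every $q\ge3$
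$$
\sum_{m\le y}|\gamma(m)|\ll y^{q-2}.\tag{4}
$$

**(B) Sums of two squares.** We have $r(n)\ll_\varepsilon n^\varepsilon$. For $y\ge2$ we have $\sum_{n\le y}r(n)\ll y$ and $\sum_{n\le y}r(n)^2\ll y\log y$. The product formula for $r$ gives $r(mk^2)\le r(m)\tau(k^2)$, where $\tau$ is the divisor function. Primes $p\equiv1\pmod4$ have $r(p)=8$, and for large $y$ there are $\gg y/\log y$ of them in $(y,2y]$.

**(C) Square roots.** The square roots of the squarefree positive integers are linearly independent over $\mathbb Q$ [Be].

**(D) Hoeffding's inequality** [Ho]. If $Y_i$ are independent real variables of mean zero with $|Y_i|\le b_i$ and $\sum b_i^2<\infty$, then
$$
\mathbb P\Big(\Big|\sum Y_i\Big|>V\Big)\le2\exp\Big(-\frac{V^2}{2\sum b_i^2}\Big)\qquad(V>0).
$$

## 3. Almost periodicity

For $z\in\mathbb R^2$ put
$$
h(z)=\max(z_1,0)^{q-1},\qquad f_R(z)=h(z)\,\mathbf 1_{|z|\le R}.
$$
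Since $q\ge3$, the gradient of $h$ is Lipschitz on bounded sets.

**Lemma 1.** *Uniformly for $s>0$ and unit vectors $\omega$,*
$$
\hat f_1(s\omega)=\frac{h(\omega)\,e(\frac38-s)+h(-\omega)\,e(s-\frac38)}{2\pi s^{3/2}}+O(s^{-2}).
$$

*Proof.* This is trivial for $s\le1$, so let $s>1$. Use coordinates $z=u\omega+v\omega^\perp$ and write
$$
h(z)=h_0+h_1u+H(u,v),\qquad\text{where }\ h_0\pm h_1=h(\pm\omega).
$$
Then $H(\pm1,0)=0$, and $\nabla H$ is bounded and Lipschitz on the unit disc, uniformly in $\omega$.

The part $h_0+h_1u$ contributes $\big(h_0J_1(2\pi s)-ih_1J_2(2\pi s)\big)/s$ to $\hat f_1(s\omega)$. By the Bessel asymptotic
$$
J_\nu(t)=\sqrt{2/(\pi t)}\,\cos(t-\nu\pi/2-\pi/4)+O(t^{-3/2}),
$$
this equals the stated main term plus $O(s^{-5/2})$.

The part $H$ contributes $\int_{-1}^1I(u)e(-su)\,du$, where $I(u)=\int_{-\rho}^{\rho}H(u,v)\,dv$ and $\rho=\sqrt{1-u^2}$. Put $K(u)=H(u,\rho)+H(u,-\rho)$. Then
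$$
K'(u)=H_u(u,\rho)+H_u(u,-\rho)-\frac u\rho\big(H_v(u,\rho)-H_v(u,-\rho)\big)\ll1 .
$$
As $K(\pm1)=0$, it follows that $K(u)\ll\rho^2$. Therefore
$$
I'(u)=\int_{-\rho}^{\rho}H_u(u,v)\,dv-\frac u\rho K(u)
$$
is $O(\rho)$ and is locally Lipschitz on $(-1,1)$, with $I''\ll1/\rho$ almost everywhere. So $I$ and $I'$ vanish at $\pm1$, and $\int_{-1}^1|I''|\ll1$. Two integrations by parts bound the contribution of $H$ by $O(s^{-2})$. ∎

We work with the variable $R=x^2$. Grouping lattice points by $m=|v|^2$ gives $\mathcal E_q(x)/x^{2q-1}=F(x^2)$, where
$$
F(R)=\frac{N(R)-\operatorname{vol}(\mathcal B)R^{q+1}}{R^{q-1/2}},\qquad
N(R)=\sum_{\substack{m\ge0,\ w\in\mathbb Z\\ m^2+w^2\le R^2}}r_{2q}(m).
$$
Put $T=X^2$. For a function $\psi$ of $R$, define
$$
\|\psi\|_X^2=\frac1X\int_X^{2X}|\psi(x^2)|^2\,dx,\qquad\text{so that}\qquad
\|\psi\|_X^2\le\frac1{2T}\int_T^{4T}|\psi(R)|^2\,dR.\tag{5}
$$

For $d,n\ge1$ let
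$$
\Lambda_d=\{(a/d,w):a,w\in\mathbb Z,\ (a,d)=1\},\qquad \lambda_{d,n}=\frac{\sqrt n}{d},
$$
$$
A_{d,n}=\frac{\kappa\,e(3/8)}{\pi\,\lambda_{d,n}^{3/2}}\sum_{\xi\in\Lambda_d,\ |\xi|=\lambda_{d,n}}g(\xi_1)\,h(\xi/|\xi|).
$$
Since $d\Lambda_d\subset\mathbb Z^2$, every nonzero $\xi\in\Lambda_d$ has length $\lambda_{d,n}$ for some $n$, and the last sum has at most $r(n)$ terms. By (2),
$$
A_{d,n}\ll d^{-3/2}\,r(n)\,n^{-3/4}.\tag{6}
$$

**Proposition 2.** *Let $S_M(R)=\operatorname{Re}\sum_{d,n\le M}A_{d,n}\,e(-\lambda_{d,n}R)$. Then*
$$
\lim_{M\to\infty}\limsup_{X\to\infty}\|F-S_M\|_X=0.
$$

*Proof.* Throughout, $T$ is large and $T\le R\le4T$.

**Step 1: truncation and smoothing.** Let $\mathfrak S_T$ be the part of $\mathfrak S$ with $d\le T^2$. By (2), $\mathfrak S_T\ll1$ and $\mathfrak S-\mathfrak S_T\ll T^{-2}$. Insert (3) into $N(R)$. The terms with $m=0$ contribute $O(T)$. By (4), the $\gamma(m)$ contribute $O(T\cdot T^{q-2})$. Replacing $\mathfrak S$ by $\mathfrak S_T$ costs $O(T^{q+1}\cdot T^{-2})$. Hence
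$$
N(R)=\kappa\sum_{z\in\mathbb Z^2}\mathfrak S_T(z_1)f_R(z)+O(T^{q-1}).
$$

Fix a smooth radial function $\phi\ge0$ of integral $1$, supported in the unit disc. Put $\delta=T^{-3}$ and $\phi_\delta(z)=\delta^{-2}\phi(z/\delta)$, and define
$$
\widetilde N(R)=\kappa\sum_{z\in\mathbb Z^2}\mathfrak S_T(z_1)\,(f_R*\phi_\delta)(z).
$$
The difference $f_R-f_R*\phi_\delta$ vanishes for $|z|>R+\delta$ and is $O(\delta T^{q-2})$ for $|z|<R-\delta$. It is $O(T^{q-1})$ at the remaining lattice points, whose number we call $\nu(R)$. Trivially $\nu(R)\ll T^2$ and $\int_T^{4T}\nu(R)\,dR\ll\delta T^2$, so $\|\nu\|_X\ll1$ by (5). Therefore
$$
\|N-\widetilde N\|_X\ll T^{q-1}.\tag{7}
$$

**Step 2: Poisson summation.** Expand $\mathfrak S_T$ and apply Poisson summation to each of its finitely many terms. The factor $e(-az_1/d)$ shifts the dual lattice by $(a/d,0)$, and $\hat f_R(\xi)=R^{q+1}\hat f_1(R\xi)$. Thus
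$$
\widetilde N(R)=\kappa R^{q+1}\sum_{d\le T^2}\ \sum_{\xi\in\Lambda_d}g(\xi_1)\,\hat f_1(R\xi)\,\hat\phi(\delta\xi).\tag{8}
$$
The point $\xi=0$ occurs only for $d=1$. It contributes $\kappa R^{q+1}\int f_1=\operatorname{vol}(\mathcal B)R^{q+1}$, because $\{v\in\mathbb R^{2q}:|v|^2\le t\}$ has volume $\kappa t^q/q$.

The function $\hat\phi$ is real, radial and rapidly decreasing. Let $W_{d,n}$ be the value of $\hat\phi(\delta\xi)$ when $|\xi|=\lambda_{d,n}$. Then $|W_{d,n}|\le1$, and $W_{d,n}\to1$ as $T\to\infty$ for fixed $d,n$. For $d\le T^2$ we have $\delta\lambda_{d,n}\ge T^{-5}\sqrt n$. The crude bounds $\hat\phi(\xi)\ll|\xi|^{-1/50}$ and $r(n)\ll n^{1/200}$ therefore give
$$
r(n)\,|W_{d,n}|\ll T^{1/10}n^{-1/200}\qquad(d\le T^2).\tag{9}
$$

Apply Lemma 1 to the terms $\xi\ne0$ of (8), and divide by $R^{q-1/2}$. By (2) and (9), the error terms add up to
$$
\ll T^{-1/2}\sum_{d\le T^2}d^{-3}\sum_{n\ge1}r(n)|W_{d,n}|\,\frac{d^2}{n}\ll T^{-2/5}\log T .
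$$
The substitution $\xi\mapsto-\xi$ shows that the two main terms of Lemma 1 give complex conjugate sums. Together with (7), this yields
$$
\Big\|F-\operatorname{Re}\sum_{d\le T^2}\sum_{n\ge1}W_{d,n}A_{d,n}\,e(-\lambda_{d,n}R)\Big\|_X\ll T^{-2/5}\log T.\tag{10}
$$

**Step 3: the tail.** Fix $M$. As $T\to\infty$, the terms of (10) with $d,n\le M$ give $S_M(R)+o(1)$, uniformly in $R$. We treat the other terms one $d$ at a time.

Fix $d\le T^2$. Put $a_n=W_{d,n}A_{d,n}$ if $\max(d,n)>M$, and $a_n=0$ otherwise. The $a_n$ are absolutely summable. Using (5), expanding the square and integrating, we get
$$
\Big\|\sum_na_n\,e(-\lambda_{d,n}R)\Big\|_X^2\ll\sum_n|a_n|^2+\frac dT\sum_{m<n}\frac{|a_ma_n|}{\sqrt n-\sqrt m}.
$$
By (6) and (9), $a_n\ll d^{-3/2}T^{1/10}n^{-3/4-1/200}$. So the last term is
$$
\ll d^{-2}T^{-4/5}\sum_{n\ge2}n^{-1/4-1/200}\sum_{m<n}\frac{m^{-3/4}}{n-m}\ll d^{-2}T^{-4/5},
$$
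since the inner sum is $O(n^{-3/4}\log n)$.

Now take square roots and sum over $d\le T^2$. The off-diagonal terms contribute $O(T^{-2/5}\log T)$, and therefore
$$
\limsup_{X\to\infty}\|F-S_M\|_X\ll\sum_{d\ge1}\Big(\sum_{n:\,\max(d,n)>M}|A_{d,n}|^2\Big)^{1/2}.
$$
By (6), the $d$-th term on the right is $O(d^{-3/2})$ uniformly in $M$, and it tends to $0$ as $M\to\infty$. Dominated convergence completes the proof. ∎

## 4. The limit law

From now on $m$ runs over the squarefree positive integers. The characters of the discrete group $(\mathbb Q,+)$ form a compact group. Let $\chi_m$ be independent Haar-distributed elements of this group. By orthogonality, $\mathbb E\chi_m(t)=0$ for every rational $t\ne0$.

By (C), the formula $\chi(\sum t_m\sqrt m)=\prod\chi_m(t_m)$ defines a random character $\chi$ of the $\mathbb Q$-span of the numbers $\sqrt m$. For each $\lambda$ in this span,
$$
\lim_{X\to\infty}\frac1X\int_X^{2X}e(-\lambda x^2)\,dx=\mathbf 1_{\lambda=0}=\mathbb E\chi(\lambda).\tag{11}
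$$

If $A_{d,n}\neq0$, then $n=a^2+d^2w^2$ with $(a,d)=1$, so the fraction $\lambda_{d,n}^2=n/d^2$ is in lowest terms. Thus the nonzero coefficients belong to distinct positive frequencies. It follows that the variables $\operatorname{Re}\big(A_{d,n}\chi(\lambda_{d,n})\big)$ are orthogonal, with mean $0$ and variance $\frac12|A_{d,n}|^2$. By (6), the series
$$
Z=\sum_{d,n\ge1}\operatorname{Re}\big(A_{d,n}\,\chi(\lambda_{d,n})\big)
$$
converges unconditionally in $L^2$.

**Proposition 3.** *Let $x$ be uniformly distributed on $[X,2X]$. As $X\to\infty$, $F(x^2)$ converges in distribution to $Z$, and $\|F\|_X^2\to\mathbb EZ^2$.*

*Proof.* Let $Z^{(M)}$ be the part of $Z$ with $d,n\le M$. Expanding powers and using (11), we see that every moment of $S_M(x^2)$ tends to the corresponding moment of $Z^{(M)}$. For fixed $M$ these variables are uniformly bounded, so $S_M(x^2)\to Z^{(M)}$ in distribution. Hence, for every bounded $1$-Lipschitz function $G$,
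$$
\limsup_{X\to\infty}\Big|\frac1X\int_X^{2X}G(F(x^2))\,dx-\mathbb EG(Z)\Big|\le\limsup_{X\to\infty}\|F-S_M\|_X+\|Z-Z^{(M)}\|_{L^2}.
$$
By the triangle inequality, the right side also bounds $\limsup_{X\to\infty}\big|\,\|F\|_X-\|Z\|_{L^2}\big|$. It tends to $0$ as $M\to\infty$, by Proposition 2. ∎

Writing $n=mk^2$, we regroup $Z$ as
$$
Z=\sum_mZ_m,\qquad Z_m=\operatorname{Re}\sum_{d,k\ge1}A_{d,mk^2}\,\chi_m(k/d).
$$
The $Z_m$ are independent and have mean zero. We need two more facts about them.

First, $\sum_{d,k}\tau(k^2)(dk)^{-3/2}$ converges. So (6) and (B) give a constant $B=B(q)$ such that
$$
|Z_m|\le b_m:=B\,r(m)\,m^{-3/4}.\tag{12}
$$

Second, let $p\equiv1\pmod4$ be prime. All terms of the sum in $A_{1,p}$ are nonnegative, since $g=1$ on $\mathbb Z$. At least one of them has $\xi_1\ge|\xi|/\sqrt2$. Hence
$$
\mathbb EZ_p^2\ge\tfrac12|A_{1,p}|^2\gg p^{-3/2}.\tag{13}
$$

## 5. Proof of the theorem

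**The density, and part (b).** Let $Y$ be a real variable with mean zero and $|Y|\le1$. Taylor's formula gives
$$
|\mathbb Ee^{iY}|\le1-\tfrac12\mathbb EY^2+\tfrac16\mathbb E|Y|^3\le\exp\big(-\tfrac13\mathbb EY^2\big).
$$
Let $t$ be real with $|t|$ large, and put $y=(8B|t|)^{4/3}$. By (12), $|tZ_p|\le1$ for all primes $p>y$. Independence, (13) and (B) now give
$$
|\mathbb Ee^{itZ}|\le\exp\Big(-\frac{t^2}3\sum_{\substack{y<p\le2y\\p\equiv1\ (4)}}\mathbb EZ_p^2\Big)\le\exp\Big(-\frac{c\,|t|^{4/3}}{\log|t|}\Big)
$$
for some $c>0$. By Fourier inversion, $Z$ has the density
$$
\mathcal P_q(\alpha)=\frac1{2\pi}\int_{\mathbb R}e^{-it\alpha}\,\mathbb Ee^{itZ}\,dt .
$$
The integral converges locally uniformly for $\alpha\in\mathbb C$, so $\mathcal P_q$ is entire. It is not identically zero, so its zeros are isolated and its support is $\mathbb R$. Differentiating under the integral also shows that every derivative of $\mathcal P_q$ is bounded on $\mathbb R$.

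**Part (a).** Since $Z$ has a density, $G$ is almost surely continuous at $Z$. By Proposition 3, $G(F(x^2))\to G(Z)$ in distribution. The convergence of second moments in Proposition 3 makes $F(x^2)^2$ uniformly integrable along any sequence $X\to\infty$. As $G(\alpha)=O(1+\alpha^2)$, the same holds for $G(F(x^2))$. So the expectations converge, which is (a).

**Part (c).** By (B) and partial summation, there is a constant $C_1$ such that for $y\ge2$
$$
\sum_{m\le y}b_m\le C_1y^{1/4},\qquad\sum_{m>y}b_m^2\ll y^{-1/2}\log y .
$$
For large $V$ take $y=(V/(2C_1))^4$. Then $|\sum_{m\le y}Z_m|\le V/2$ always, so (D) gives
$$
\mathbb P(|Z|>V)\le\mathbb P\Big(\Big|\sum_{m>y}Z_m\Big|>\frac V2\Big)\le2e^{-cL(V)},\qquad L(V)=\frac{V^4}{\log V},\tag{14}
$$
for some $c>0$.

We pass from (14) to derivatives by Landau's interpolation argument. Put $U(\alpha)=\mathbb P(Z>\alpha)$. Then $U'=-\mathcal P_q$, so every derivative of $U$ is bounded on $\mathbb R$. We claim that
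$$
U^{(j)}(\alpha)\ll_j\exp\big(-2^{-j}cL(\alpha)\big)\qquad(\alpha\ge2,\ j\ge0).
$$
The case $j=0$ follows from (14). Assume the claim for $j$. For every $s>0$, Taylor's formula gives
$$
|U^{(j+1)}(\alpha)|\le\frac{|U^{(j)}(\alpha)|+|U^{(j)}(\alpha+s)|}{s}+\frac s2\,\sup_{\mathbb R}|U^{(j+2)}| .
$$
Since $L$ is increasing on $[2,\infty)$, the choice $s=\exp(-2^{-j-1}cL(\alpha))$ proves the claim for $j+1$.

As $\mathcal P_q^{(j)}=-U^{(j+1)}$, this proves (c) for $\alpha\ge2$. The same argument applied to $-Z$ proves it for $\alpha\le-2$. ∎

**Remark on moments.** By construction, $\mathcal P_q$ has mean $0$ and variance $\frac12\sum_{d,n}|A_{d,n}|^2$. By (12) and (D), the series $\sum Z_m$ converges in $L^j$ for every $j\ge1$. The multinomial theorem and independence therefore give the moment expansion of [G2, Theorem 2] in the form
$$
\int_{\mathbb R}\alpha^j\mathcal P_q(\alpha)\,d\alpha=\sum_{s\ge1}\ \sum_{\substack{\ell_1+\dots+\ell_s=j\\ \ell_i\ge2}}\frac{j!}{\ell_1!\cdots\ell_s!}\sum_{m_1<\dots<m_s}\ \prod_{i=1}^s\mathbb EZ_{m_i}^{\ell_i}.
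$$
It converges absolutely because $\sum b_m^\ell<\infty$ for $\ell\ge2$. Gath's separate result on the sign of the third moment is not part of the limit theorem and is not reproved here.
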